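\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{lem}{Lemma}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\newtheorem{example}[lem]{Example}
\newtheorem*{remark}{Remark}

\title[An exact criterion for recurrence of observations]{Recurrence rates for observations:\\ a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rousseau and Saussol proved that, for a Lipschitz observation of a system with super-polynomial decay of correlations, the recurrence rates equal the pointwise dimensions of the image measure wherever the lower dimension is positive. We find the exact range of this equality, for every probability measure on $\R^N$, every rate of decay and every modulus of continuity of the observable. These three data determine a set on which the equality always holds, and outside of which recurrence can be arbitrarily fast. For exponential mixing and H\"older observables it is the set where the logarithmic potential is finite. This settles the case of zero lower dimension, which Rousseau and Saussol left open.
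\end{abstract}

\maketitle

\section{Introduction}
Suppose that a few quantities are recorded along an orbit of a large system, and that we wait until the first reading is repeated within a precision $r$. If the system is chaotic, we expect to wait about the inverse of the probability of that reading. Decay of correlations supports this guess only after a transient period, whose length grows as $r$ decreases. Whether the guess is right depends on the returns that can occur during this period.

Quantitative recurrence for an observable $f$ of a system $(X,T,\mu)$ goes back to Boshernitzan \cite{Bo}. When $f$ is the identity, Barreira and Saussol \cite{BS} bounded the recurrence rates by the pointwise dimensions, and Saussol \cite{Sa} obtained equality for a class of rapidly mixing maps of positive entropy. Rousseau and Saussol \cite{RS} then proved that, if correlations decay super-polynomially and $f:X\to\R^N$ is Lipschitz,
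\begin{equation}\label{RS}
\underline R^f(x)=\underline d^f_\mu(x)\qquad\text{and}\qquad\overline R^f(x)=\overline d^f_\mu(x)
\end{equation}
for almost every $x$ such that $\underline d^f_\mu(x)>0$. They left open the case $\underline d^f_\mu=0<\overline d^f_\mu$. Later work treated flows \cite{Ro} and, using their hyperbolic structure, systems modelled by Young towers with polynomial tails \cite{PS}. In the other direction, Galatolo, Rousseau and Saussol \cite{GRS} showed that the equality can fail for polynomially mixing skew products. Positive dimension and super-polynomial decay are still the working assumptions in recent applications such as \cite{Au,Sp}.

Our aim is to replace the three hypotheses of \cite{RS}, on the dimension, the speed of mixing and the regularity of $f$, by one condition which is necessary and sufficient.

Section~\ref{statement} introduces a set $G\subset\R^N$ which depends only on $f_*\mu$, the rate of decay and the modulus of continuity of $f$. We state there that \eqref{RS} holds over $G$ (Theorem~\ref{thsuff}, proved in Section~\ref{secsuff}), and that some system with the same data has arbitrarily fast recurrence over the whole complement of $G$ (Theorem~\ref{thnec}, proved in Section~\ref{secnec}). We then compute $G$ in the usual situations, and show that \eqref{RS} can fail even for a $C^q$ observation of the doubling map.

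\section{Statement of the results}\label{statement}
\subsection{Definitions and the regular set}
By a \emph{system} we mean a metric space $(X,d)$, a Borel probability measure $\mu$ and a measurable map $T:X\to X$ preserving $\mu$. Balls $B(y,r)$ of $\R^N$ are open and Euclidean. For a measurable $f:X\to\R^N$, the return times and recurrence rates of \cite{RS} are
\[\tau^f_{r,p}(x):=\inf\{n>p:\ |f(T^nx)-f(x)|<r\},\]
\[\underline R^f(x):=\lim_{p\to\infty}\liminf_{r\to0}\frac{\log\tau^f_{r,p}(x)}{-\log r},\qquad
\overline R^f(x):=\lim_{p\to\infty}\limsup_{r\to0}\frac{\log\tau^f_{r,p}(x)}{-\log r}.\]
For a measure $\nu$ on $\R^N$, let $\underline d_\nu(y)$ and $\overline d_\nu(y)$ be the lower and upper limits of $\log\nu(B(y,r))/\log r$ as $r\to0$. When $\nu=f_*\mu$ and $y=f(x)$ they are written $\underline d^f_\mu(x)$ and $\overline d^f_\mu(x)$. The inequalities $\underline R^f\le\underline d^f_\mu$ and $\overline R^f\le\overline d^f_\mu$ always hold almost everywhere \cite{RS}.

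\begin{defi}
A \emph{rate} is a non-increasing sequence $\theta=(\theta_n)_{n\ge1}$ of positive numbers tending to $0$. A system has decay of correlations at rate $\theta$ if, for some constant $c$, all Lipschitz $\phi,\psi:X\to\R$ and all $n\ge1$,
\[\left|\int\phi\cdot\psi\circ T^n\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\right|\le c\,\|\phi\|\,\|\psi\|\,\theta_n,\]
where $\|\phi\|=\sup|\phi|+\operatorname{Lip}(\phi)$.

A \emph{modulus} is a concave increasing homeomorphism $\omega$ of $[0,\infty)$ with $\omega(1)=1$. The observable $f$ is \emph{$\omega$-continuous} if there is $L\geq1$ such that $|f(x)-f(x')|\le L\,\omega(d(x,x'))$ for all $x,x'\in X$.
\end{defi}
A rate is super-polynomial if $n^a\theta_n\to0$ for every $a$. Any sequence with this property is dominated by a super-polynomial rate, so monotonicity is no restriction in the setting of \cite{RS}.

\begin{defi}
Let $\nu$ be a Borel probability measure on $\R^N$, $\theta$ a rate and $\omega$ a modulus. A sequence $s=(s_n)$ in $(0,1]$ is \emph{admissible} if $\sum_n\theta_n/s_n^2<\infty$. For such a sequence put
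\[G(s):=\Big\{y\in\R^N:\ \sum_n\nu\big(B(y,\omega(s_n))\big)<\infty\Big\}.\]
The \emph{regular set} $G=G(\nu,\theta,\omega)$ is the $\nu$-essential union of the sets $G(s)$.
\end{defi}
Thus $G$ is a countable union of sets $G(s)$ which contains every other one up to a $\nu$-null set. It is empty if no sequence is admissible. All identities involving $G$ are understood modulo $\nu$-null sets.

\subsection{The criterion and its consequences}
Our main result consists of the next two theorems.

\begin{theorem}\label{thsuff}
Let $(X,T,\mu)$ have decay of correlations at rate $\theta$, let $f:X\to\R^N$ be $\omega$-continuous and let $\nu=f_*\mu$. For $\mu$-almost every $x$ such that $f(x)\in G(\nu,\theta,\omega)$,
\[\underline R^f(x)=\underline d^f_\mu(x)\qquad\text{and}\qquad\overline R^f(x)=\overline d^f_\mu(x).\]
More precisely, for all $p\ge p_0(x)$ and $r<r_0(x,p)$,
\begin{equation}\label{polylog}
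|\log r|^{-3}\le\tau^f_{r,p}(x)\,\nu\big(B(f(x),r)\big)\le|\log r|^3 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thnec}
Let $\nu$ be a Borel probability measure on $\R^N$, $\theta$ a rate, $\omega$ a modulus, and $g$ any function with $g(r)\to\infty$ as $r\to0$. There exist a system $(X,T,\mu)$, isomorphic to a Bernoulli shift and with decay of correlations at rate $\theta$, and an $\omega$-continuous $f$ with $f_*\mu=\nu$, with the following property. For $\mu$-almost every $x$ such that $f(x)\notin G(\nu,\theta,\omega)$ and for every $p$,
\[\tau^f_{r,p}(x)\le g(r)\qquad\text{for all sufficiently small }r.\]
If $\nu$ has no atom and $\omega(t)=t$, one can take $X=\R^N$ with the Euclidean metric, $\mu=\nu$ and $f=\mathrm{id}$.
\end{theorem}

\begin{corollary}\label{coriff}
Given $\nu$, $\theta$ and $\omega$, the following are equivalent:
\begin{enumerate}[(i)]
\item the equalities \eqref{RS} hold almost everywhere for every system with decay of correlations at rate $\theta$ and every $\omega$-continuous $f$ with $f_*\mu=\nu$;
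\item $\overline d_\nu(y)=0$ for $\nu$-almost every $y\notin G(\nu,\theta,\omega)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Where $\overline d^f_\mu=0$, the general inequalities force all four quantities in \eqref{RS} to vanish. So (ii) implies (i) by Theorem~\ref{thsuff}. Conversely, Theorem~\ref{thnec} with $g(r)=|\log r|$ gives a system for which $\overline R^f=0$ almost everywhere outside $f^{-1}G$.
\end{proof}

For the usual rates the regular set is explicit.

\begin{corollary}\label{corexp}
If $\theta_n=e^{-an^\gamma}$ with $a,\gamma>0$, then
\[G=\Big\{y:\ \int_0^{1/2}\nu\big(B(y,\omega(t))\big)\,|\log t|^{\frac1\gamma-1}\,\frac{dt}t<\infty\Big\}.\]
In particular, for exponential decay and Lipschitz or H\"older observables,
\[G=\Big\{y:\ \int\log^+\frac1{|y-z|}\,d\nu(z)<\infty\Big\}.\]
\end{corollary}
\begin{proof}
The sequence $\theta_n^{1/4}$ is admissible, and every admissible sequence is eventually larger than $\theta_n^{1/2}$. By the integral test, for every $b>0$ the series $\sum_n\nu(B(y,\omega(e^{-bn^\gamma})))$ converges exactly when the first integral does. The second formula follows by Fubini's theorem.
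\end{proof}

\begin{example}
For an infinite set $A$ of positive integers, let $\nu_A$ be the law of $\sum_{j\in A}e_j2^{-j}$, where the $e_j\in\{0,1\}$ are independent fair digits. On its support, balls of radius $2^{-j}$ have measure comparable to $2^{-\#(A\cap[1,j])}$. Let $A$ be the set of integers in $\bigcup_k[a_k,ka_k)$, where $a_1=1$ and $a_{k+1}=4^{ka_k}$, and let $A'$ be the union of $A$ and the perfect squares. Both $\nu_A$ and $\nu_{A'}$ have lower dimension $0$ and upper dimension $1$. The logarithmic potential of $\nu_{A'}$ is finite, so every exponentially mixing map preserving $\nu_{A'}$ has upper recurrence rate $1$. That of $\nu_A$ is infinite on the support, so some exponentially mixing map preserving $\nu_A$ has upper recurrence rate $0$.
\end{example}

The next corollary recovers the theorem of \cite{RS}. It also shows that positive lower dimension is the right hypothesis when nothing is known about the rate except that it is super-polynomial.

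\begin{corollary}
Let $\omega(t)=t^\alpha$ with $0<\alpha\le1$, and fix $\nu$. Then $G\supset\{\underline d_\nu>0\}$ for every super-polynomial rate, and $G=\{\underline d_\nu>0\}$ for some super-polynomial rate.
\end{corollary}
\begin{proof}
For the inclusion take $s_n=\min(1,\theta_n^{1/4})$. Now let $Z=\{\underline d_\nu=0\}$. For $y\in Z$ and $k\ge1$ the series $\sum_n\nu(B(y,n^{-k\alpha}))$ diverges: otherwise its terms, being monotone, would be $O(1/n)$, giving $\underline d_\nu(y)\ge1/(k\alpha)$. Choose $1=n_1<n_2<\cdots$ such that the sum over $n_k\le n<n_{k+1}$ is at least $1$ for all $y\in Z$ outside a set of measure $2^{-k}$, and put $\theta_n=n^{-2k}$ in this range. Then $\sum_n\nu(B(y,\omega(\theta_n^{1/2})))=\infty$ almost everywhere on $Z$, so $\nu(Z\cap G)=0$.
\end{proof}

\begin{corollary}
Let $\kappa>0$ and suppose that, for $\nu$-almost every $y$, the ratio $\nu(B(y,r))/r^\kappa$ is bounded away from $0$ and $\infty$ as $r\to0$. Then property (i) of Corollary~\ref{coriff} holds if and only if
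\[\sum_n\ \inf_{0<s\le1}\big(\omega(s)^\kappa+\theta_ns^{-2}\big)<\infty .\]
For exponential decay this is the Dini condition $\int_0^1\omega(t)^\kappa\,dt/t<\infty$. For $\omega(t)=t^\alpha$ it is $\sum_n\theta_n^{\alpha\kappa/(\alpha\kappa+2)}<\infty$.
\end{corollary}
\begin{proof}
The set $G(s)$ has full or zero measure according as $\sum_n\omega(s_n)^\kappa$ converges or diverges, and $\overline d_\nu=\kappa>0$. The two special cases follow from Corollary~\ref{corexp} and by computing the infimum.
\end{proof}

\subsection{On smooth observations of the doubling map}
The maps given by Theorem~\ref{thnec} are measurable, as in \cite{RS}. We do not claim that $G$ is optimal, for each given $\nu$, among smooth systems. However, failure of \eqref{RS} does occur for the simplest smooth system with exponential decay.

We use Besicovitch's differentiation theorem \cite[Chapter 2]{Ma} in the following form: if $\nu'\le\nu$ are finite Borel measures on $\R^N$, then
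\begin{equation}\label{dens}
\inf_{r>0}\frac{\nu'(B(y,r))}{\nu(B(y,r))}>0\qquad\text{for $\nu'$-almost every }y.
\end{equation}

\begin{prop}
Let $Tx=2x$ on $\T^1$, with Lebesgue measure $\mu$. For each integer $q\ge1$ there is $f\in C^q(\T^1,\R)$ such that $\overline R^f=0$ and $\overline d^f_\mu\ge\frac1{5q+1}$ on a set of positive measure.
\end{prop}
\begin{proof}
We construct inductively step functions $\varphi_k$ and smooth functions $\tilde\varphi_k$, with values in $[0,1]$. On $F_k=\{\tilde\varphi_i=\varphi_i\text{ for all }i<k\}$ the vector $(\tilde\varphi_i)_{i<k}$ takes finitely many values. By Poincar\'e recurrence there is $m_k>k$ such that, for all $x\in F_k$ outside a set of measure $2^{-k}$, this vector has the same value at $x$ and at $T^nx$ for some $n\in(k,m_k]$.

Let $u_k(x)$ be the least $u\ge0$ such that the first $2m_k$ binary digits of $T^ux$ vanish. Then $\mu(u_k<m_k)\le2^{-k}$. Choose an integer $L_k\ge\max(2m_k,2L_{k-1})$, where $L_0=0$, with $\mu(u_k>L_k)\le2^{-k}$. Let $\varphi_k(x)\in[0,1)$ be the number whose binary expansion consists of the $L_k$ digits of $x$ following position $\min(u_k(x),L_k)+2m_k$. This position is a stopping time, so $\varphi_k$ is uniformly distributed on $2^{L_k}$ values. It depends on the first $3L_k$ digits only, and
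\[\varphi_k(T^nx)=\varphi_k(x)\quad\text{for }0\le n\le m_k,\qquad\text{whenever }m_k\le u_k(x)\le L_k.\]
Let $\tilde\varphi_k$ be a mollification of $\varphi_k$ at scale $2^{-4L_k}$. Then $\mu(\tilde\varphi_k\ne\varphi_k)\le2^{1-L_k}$ and $\|\tilde\varphi_k\|_{C^q}=O(2^{4qL_k})$. With $a_k=2^{-5qL_k}$, the function $f=\sum_ka_k\tilde\varphi_k$ is $C^q$, and $F=\bigcap_kF_k$ has measure at least $1/2$.

Since $\sum_km_k2^{-L_k}<\infty$, the Borel--Cantelli lemma shows that for almost every $x\in F$ and all large $k$ there is $n\in(k,m_k]$ with $\tilde\varphi_i(T^nx)=\tilde\varphi_i(x)$ for all $i\le k$. Then $|f(T^nx)-f(x)|\le2a_{k+1}$. For $k\ge p$ and $2a_{k+1}<r\le2a_k$ we get $\tau^f_{r,p}(x)\le m_k\le|\log r|$. Hence $\overline R^f(x)=0$.

Put $r_k=a_k2^{-L_k-1}$. If $x,x'\in F$ and $i$ is the first index with $\varphi_i(x)\ne\varphi_i(x')$, then $|f(x)-f(x')|\ge a_i2^{-L_i}-2a_{i+1}\ge r_i$. Therefore $\nu'=f_*(\mu|_F)$ satisfies $\nu'(B(f(x),r_k))\le2^{-L_k}$ for $x\in F$. By \eqref{dens}, $\overline d^f_\mu\ge1/(5q+1)$ almost everywhere on $F$.
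\end{proof}

\begin{remark}
One cannot take $q=\infty$. The pointwise dimension of a $C^\infty$ image of Lebesgue measure exists almost everywhere \cite{RS}, and \eqref{RS} follows.
\end{remark}

\section{Recurrence rate and dimension on the regular set}\label{secsuff}
As in \cite{Sa,RS}, short and long returns are treated separately. The difference is that we apply decay of correlations to all cubes of a given size at once, by the classical device of averaging over signs.

For $k\in\Z$, let $\cD_k$ be the partition of $\R^N$ into half-open dyadic cubes of side $2^{-k}$, and let $D_k(y)$ be the cube containing $y$. We write $3D$ and $5D$ for the concentric half-open cubes with sides three and five times that of $D$. Each point belongs to $5^N$ of the cubes $5D$, $D\in\cD_k$. The first lemma is a pointwise version of the standard comparison between dyadic and Euclidean energies (see \cite{PP}).

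\begin{lem}\label{lemcubes}
Let $F\subset\R^N$ be a Borel set and let $j_n\in\Z$ satisfy
\[\sum_n\sum_{D\in\cD_{j_n}}\nu(F\cap D)^2<\infty.\]
Then for every $M>0$ we have $\sum_n\nu(B(y,M2^{-j_n}))<\infty$ for $\nu$-almost every $y\in F$.
\end{lem}
\begin{proof}
A cube of $\cD_j$ is within distance $M2^{-j}$ of at most $c(M,N)$ cubes of $\cD_j$. Using $2ab\le a^2+b^2$ we get
\[\int_F\nu\big(F\cap B(y,M2^{-j})\big)\,d\nu(y)\le c(M,N)\sum_{D\in\cD_j}\nu(F\cap D)^2.\]
So $\sum_n\nu(F\cap B(y,M2^{-j_n}))<\infty$ almost everywhere on $F$. Now apply \eqref{dens} with $\nu'=\nu|_F$.
\end{proof}

For the rest of this section we work under the assumptions of Theorem~\ref{thsuff}. For $\cQ\subset\cD_k$ put
\[A_n(\cQ):=\big\{x:\ D_k(f(x))\in\cQ\ \text{ and }\ |f(T^nx)-f(x)|<2^{-k}\big\}.\]

\begin{lem}\label{lemsigns}
There is a constant $c_1$ such that, whenever $\cQ\subset\cD_k$, $0<s\le1$ and $L\omega(s)\le2^{-k}$,
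\[\mu(A_n(\cQ))\le\sum_{D\in\cQ}\nu(5D)^2+c_1\frac{\theta_n}{s^2}.\]
\end{lem}
\begin{proof}
We may assume that $\cQ$ is finite. Let
\[\phi_D(x)=\max\big(0,\,1-d(x,f^{-1}(3D))/s\big),\]
with $\phi_D=0$ if $f^{-1}(3D)$ is empty. This function is $1/s$-Lipschitz and $1_{3D}\circ f\le\phi_D\le1_{5D}\circ f$. At most $5^N$ of the $\phi_D$ are nonzero at any point. So for any signs $\epsilon_D=\pm1$, the function $\Phi=\sum_D\epsilon_D\phi_D$ satisfies $\|\Phi\|\le3\cdot5^N/s$. Apply decay of correlations to the pair $(\Phi,\Phi)$ and average over all choices of signs. The off-diagonal terms cancel, and
\[\sum_{D\in\cQ}\int\phi_D\cdot\phi_D\circ T^n\,d\mu\le\sum_{D\in\cQ}\Big(\int\phi_D\,d\mu\Big)^2+c_1\frac{\theta_n}{s^2}.\]
The left side is at least $\mu(A_n(\cQ))$, and $\int\phi_D\,d\mu\le\nu(5D)$.
\end{proof}

Fix an admissible sequence $s=(s_n)$, and let $k_n$ be the largest integer such that $2^{-k_n}\ge L\omega(s_n)$.

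\begin{lem}\label{lemshort}
For almost every $x\in f^{-1}G(s)$, we have $|f(T^nx)-f(x)|\ge2^{-k_n}$ for all large $n$.
\end{lem}
\begin{proof}
Let $\rho_n=5\sqrt N2^{-k_n}$ and
\[F_M=\Big\{y:\ \sum_n\nu(B(y,2\rho_n))\le M\Big\},\qquad M\in\N.\]
These sets are closed, because the sum is lower semicontinuous. They cover almost all of $G(s)$. Indeed, choose $j_n$ with $\sqrt N2^{-j_n}<\omega(s_n)\le2\sqrt N2^{-j_n}$, so that $D_{j_n}(y)\subset B(y,\omega(s_n))$ and $\rho_n=O(2^{-j_n})$. Lemma~\ref{lemcubes} then applies to every set on which $\sum_n\nu(B(y,\omega(s_n)))$ is bounded.

Fix $M$ with $F_M\neq\emptyset$, and let $\cQ_n$ consist of the cubes of $\cD_{k_n}$ which meet $F_M$. We argue as in the weak maximum principle of potential theory. Given $z\in\R^N$, let $y$ be a point of $F_M$ nearest to $z$. If $D\in\cQ_n$ and $z\in5D$, then $|y-z|<\rho_n$, so $5D\subset B(y,2\rho_n)$. Hence
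\[\sum_n\sum_{D\in\cQ_n}1_{5D}(z)\,\nu(5D)\le5^NM.\]
Integrating in $z$ gives $\sum_n\sum_{D\in\cQ_n}\nu(5D)^2\le5^NM$. By Lemma~\ref{lemsigns}, $\sum_n\mu(A_n(\cQ_n))<\infty$. The Borel--Cantelli lemma gives the conclusion almost everywhere on $f^{-1}F_M$.
\end{proof}

Write $b_k(y)=\nu(5D_k(y))$.

\begin{lem}\label{lemlong}
For almost every $x$, only finitely many pairs $(k,n)$ satisfy
\[1\le k\le k_n,\qquad n\,b_k(f(x))\le k^{-5/4},\qquad|f(T^nx)-f(x)|<2^{-k}.\]
\end{lem}
\begin{proof}
For $1\le k\le k_n$ let $\cQ_{k,n}=\{D\in\cD_k:\ n\,\nu(5D)\le k^{-5/4}\}$. By concavity, $L\omega(2^{k_n-k}s_n)\le2^{-k}$, and in particular $2^{k_n-k}s_n\le1$. Lemma~\ref{lemsigns} gives
\[\mu(A_n(\cQ_{k,n}))\le\sum_{D\in\cQ_{k,n}}\nu(5D)^2+c_14^{k-k_n}\frac{\theta_n}{s_n^2}.\]
A cube $D\in\cD_k$ belongs to $\cQ_{k,n}$ for at most $k^{-5/4}/\nu(5D)$ values of $n$. The sum over all pairs is therefore at most
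\[5^N\sum_kk^{-5/4}+2c_1\sum_n\frac{\theta_n}{s_n^2}<\infty,\]
and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thsuff}]
It suffices to prove \eqref{polylog} almost everywhere on $f^{-1}G(s)$. Fix an integer $l$ with $2^l\ge2\sqrt N$ and put $a_k(y)=\nu(D_{k+l}(y))$. If $2^{-k-1}<r\le2^{-k}$, then $D_{k+l}(y)\subset B(y,r)\subset5D_k(y)$, so
\[a_k(y)\le\nu(B(y,r))\le b_k(y).\]
The function $b_k$ has a constant value $b_k(D)$ on each $D\in\cD_{k+l}$, and
\begin{equation}\label{sumb}
\int\frac{b_k}{a_k}\,d\nu\le\sum_{D\in\cD_{k+l}}b_k(D)=2^{lN}5^N.
\end{equation}
By Markov's inequality and Borel--Cantelli, $b_k\le k^{5/4}a_k$ for large $k$, almost everywhere.

\emph{Lower bound.} Let $y=f(x)\in G(s)$, and let $p$ be so large that the conclusion of Lemma~\ref{lemshort} holds for $n>p$. If $n>p$ and $|f(T^nx)-y|<r$, then $k<k_n$. For large $k$, Lemma~\ref{lemlong} now gives
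\[n>\frac{k^{-5/4}}{b_k(y)}\ge\frac{k^{-5/2}}{\nu(B(y,r))}.\]

\emph{Upper bound.} This needs no mixing (compare \cite{BS,RS}). Let $A\subset X$ be measurable, let $\ell>0$, and let $A'$ be the set of $x\in A$ such that $T^nx\notin A$ for $p<n\le\ell$. An orbit visits $A'$ at most $p+1$ times during the time interval $[0,\ell]$, so $\mu(A')\le(p+1)/\ell$. Take $A=f^{-1}D$ and $\ell=k^2/b_k(D)$, and sum over the cubes $D\in\cD_{k+l}$ of positive measure. By \eqref{sumb} the total is $O(k^{-2})$. So for almost every $x$ and all large $k$,
\[\tau^f_{r,p}(x)\le\frac{k^2}{b_k(y)}\le\frac{k^2}{\nu(B(y,r))}.\]
Since $k$ is comparable to $|\log r|$, this proves \eqref{polylog}.
\end{proof}

\section{Fast recurrence outside the regular set}\label{secnec}
We first build the sequence of observations, as a stationary process with marginal $\nu$. Times are grouped into finite clusters on which the process is constant. Processes that give independent values to the classes of a random partition of $\Z$ are familiar (see for instance \cite{HS}), but here the partition depends on the values. We unite two clusters only when their values are already close, which changes the correlations very little. Outside $G$ there are enough such opportunities to make the clusters arbitrarily large. We also hide more and more information in the fine structure of each value, so that in the limit the value at time $0$ determines the whole process.

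Until the last step we assume that $\nu$ has no atom. Write $\nu_P=\nu(\,\cdot\mid P)$ and $\sigma_j=\omega^{-1}(2^{-j})$. Then $\sigma_0=1$ and, by concavity, $\sigma_{j+1}\le\sigma_j/2$. Let $\cT$ be the set of Borel functions $\phi:\R^N\to[-1,1]$ whose oscillation on each cube of $\cD_j$ is at most $\sigma_j$, for all $j\ge0$.

\subsection{Choice of the weights}
The next lemma is where the definition of $G$ enters. The number $w_n(y)$ will be the probability that a cluster with value $y$ is offered a given partner at distance $n$.

\begin{lem}\label{lemweights}
Let $P$ be a Borel subset of a cube of $\cD_0$, with $\nu(P)>0$ and $\nu_P(G)\le1/2$. Let $\eta>0$, $A\ge1$ and $n_0\ge1$. There exist $n_1\ge n_0$ and, for $n_0\le n\le n_1$, integers $j_n\ge0$ and functions $w_n$ constant on the cubes of $\cD_{j_n}$, such that
\begin{equation}\label{w1}
0\le w_n(y)\le\nu_P(D_{j_n}(y)),\qquad\sigma_{j_n}^2\int w_n\,d\nu_P\le\eta\theta_n,
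\end{equation}
and such that $h=\sum_nw_n$ satisfies
\[\int h\,d\nu_P\ge A,\qquad\int h^2\,d\nu_P\le9\Big(\int h\,d\nu_P\Big)^2.\]
\end{lem}
\begin{proof}
All integrals are with respect to $\nu_P$, and we may assume $\eta\theta_1<1$. Suppose that $w_m$ is defined for $n_0\le m<n$, and let $h_n$ be the sum of these functions. If $\int h_n\ge A$ we stop. Otherwise call a cube $D$ \emph{light} if $\int_Dh_n\le4A\nu_P(D)$. Put $u_{n,j}(y)=\nu_P(D_j(y))$ if $D_j(y)$ is light, and $u_{n,j}(y)=0$ if not.

Let $i_n$ be the least $j\ge0$ with $\sigma_j^2\int u_{n,j}\le\eta\theta_n$. Since $\int u_{n,0}=1$, we have $i_n\ge1$. There are two candidates for $(j_n,w_n)$ satisfying \eqref{w1}. The first is $(i_n,u_{n,i_n})$. The second is $(i_n-1,tu_{n,i_n-1})$, where $t\in(0,1)$ gives equality in the second part of \eqref{w1}. We choose the one with the larger integral, so that
\begin{equation}\label{gain}
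\int w_n=\max\Big(\int u_{n,i_n},\ \frac{\eta\theta_n}{\sigma_{i_n-1}^2}\Big).
\end{equation}
The function $w_n$ is at most $1$, is constant on the cubes of $\cD_{j_n}$, and vanishes on those which are not light. Hence
\[\int(h_n+w_n)^2\le\int h_n^2+(8A+1)\int w_n.\]
If the procedure stops, we obtain $\int h^2\le9A\int h\le9(\int h)^2$, as required.

Suppose that it never stops. Then $h_\infty=\sum_nw_n$ has integral at most $A$. By \eqref{gain}, the sequence $s_n=\sigma_{i_n-1}$ (with $s_n=1$ for $n<n_0$) is admissible. By the dyadic maximal inequality, the set
\[F=\Big\{y\in P:\ \int_{D_j(y)}h_\infty\le4A\,\nu_P(D_j(y))\text{ for all }j\ge0\Big\}\]
satisfies $\nu_P(F)\ge3/4$. A cube which meets $F$ is light at every step, so by \eqref{gain} again
\[\sum_{n\ge n_0}\sum_{D\in\cD_{i_n}}\nu_P(F\cap D)^2\le\sum_{n\ge n_0}\int u_{n,i_n}\le A.\]
As $\omega(s_n)=2\cdot2^{-i_n}$, Lemma~\ref{lemcubes} shows that almost every point of $F$ belongs to $G(s)$. This contradicts $\nu_P(G)\le1/2$.
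\end{proof}

\subsection{Merging and splitting clusters}
Let $\Omega=[0,1]^{\Z\times\N}$, with coordinates $\xi_{t,i}$, product Lebesgue measure $\P$, and the Bernoulli shift $S$ given by $\xi_{t,i}\circ S=\xi_{t+1,i}$. A process $(W_t)_{t\in\Z}$ is \emph{local} if $W_t=W_0\circ S^t$ and $W_0$ depends on finitely many coordinates. Finitely many local processes involve only finitely many indices $i$, and the other indices supply \emph{fresh} independent variables. A random choice attached to a finite set $C\subset\Z$ is always made with a fresh variable $\xi_{\min C,i}$. Null sets are ignored.

\begin{defi}
A \emph{model} is a triple $(Y,\Pi,\cP)$ with the following properties.
\begin{enumerate}[(a)]
\item $Y$ is a local process and $Y_0$ has law $\nu$.
\item $\Pi$ is a random partition of $\Z$ into \emph{clusters}, whose diameters are bounded by a constant. If $C(t)$ denotes the cluster of $t$, the process $(C(t)-t)_t$ is local. On each cluster $C$ the process $Y$ has a constant value $Y_C$.
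\item $\cP$ is a countable Borel partition of $\R^N$ refining $\cD_0$. The element $\cP(Y_C)$ containing $Y_C$ is the \emph{label} of $C$. Conditionally on $\Pi$ and all the labels, the values $Y_C$ are independent, and $Y_C$ has law $\nu_P$ if its label is $P$.
\end{enumerate}
A model $(Y',\Pi',\cP')$ is an \emph{$\eta$-extension} of $(Y,\Pi,\cP)$ if $\cP'$ refines $\cP$, $\cP(Y'_t)=\cP(Y_t)$ for all $t$, and
\begin{equation}\label{cost}
\big|\E[\phi(Y'_0)\psi(Y'_m)]-\E[\phi(Y_0)\psi(Y_m)]\big|\le\eta\theta_m\qquad(m\ge1,\ \phi,\psi\in\cT).
\end{equation}
\end{defi}
Replacing $\cP$ by the common refinement $\cP\vee\cD_j$ gives a $0$-extension. Under successive extensions the parameters $\eta$ add. For a Borel set $H$ put
\[V(H):=\P\big(Y_0\in H,\ 0=\max C(0)\big).\]
By the ergodic theorem this is the number, per unit length, of clusters with value in $H$. In particular $\max$ may be replaced by $\min$. Note that $V$ is a measure and $V\le\nu$. We write $V'$ for the corresponding measure of an extension.

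\begin{lem}\label{lemmerge}
For all $\eta,\delta>0$, every model has an $\eta$-extension whose clusters are unions of the old ones and which satisfies $V'(G^c)\le\delta$.
\end{lem}
\begin{proof}
It is enough to obtain, for arbitrary $\eta$ and $\delta$, the inequality
\begin{equation}\label{contract}
V'(G^c)\le\tfrac{87}{88}V(G^c)+2\delta,
\end{equation}
since we can then iterate finitely many times with smaller parameters. Replace $\cP$ by $\cP\vee\cD_j$ with $j$ large. By martingale convergence, there is then a finite family $\cH\subset\cP$ of sets of positive measure, each with $\nu_P(G)\le1/2$, whose union $H$ satisfies $\nu(H\triangle G^c)\le\delta$. As $V,V'\le\nu$, inequality \eqref{contract} will follow from
\begin{equation}\label{contractP}
V'(P)\le\tfrac{87}{88}V(P)\qquad(P\in\cH).
\end{equation}
Let $K$ be an integer bounding the diameters of the clusters, and choose $\eta'>0$ with $2(K+1)^2\eta'\,\#\cH\le\eta$.

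\smallskip
\noindent\emph{1. Construction.} Colour each cluster red or blue with a fresh fair coin. The following is done for each $P\in\cH$ and involves only clusters with label $P$.

Let $\alpha_t$ be the indicator that $t$ is the minimum of a red cluster with label $P$. Let $\beta_t$ be the indicator that $t$ is the maximum of a blue cluster with label $P$. Both have mean $\lambda=V(P)/2>0$. By locality there is an integer $\ell>2K$ such that the restrictions of $(\alpha_t,\beta_t)_t$ to two sets of times at distance greater than $\ell$ are independent.

Apply Lemma~\ref{lemweights} with $\eta'$, $n_0=\ell+1$ and $A=(2\ell+1)/\lambda$. Multiply all the weights by $(\lambda\int h\,d\nu_P)^{-1}$, which is at most $1/(2\ell+1)$. Then \eqref{w1} still holds with $\eta'$, and
\begin{equation}\label{w2}
w_n\le\frac1{2\ell+1},\qquad\lambda\int h\,d\nu_P=1,\qquad\lambda^2\int h^2\,d\nu_P\le9.
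\end{equation}
Take fresh uniform variables $U_{t,n}$, for $t\in\Z$ and $n_0\le n\le n_1$. Call the pair $(t,t+n)$ an \emph{edge} if
\begin{itemize}
\item $\alpha_t=\beta_{t+n}=1$,
\item $Y_t$ and $Y_{t+n}$ lie in the same cube $D\in\cD_{j_n}$, and
\item $U_{t,n}<w_n(Y_t)/\nu_P(D)$.
\end{itemize}
This edge has \emph{length} $n$ and \emph{level} $j_n$, and it joins the red cluster $C(t)$ to the blue cluster $C(t+n)$. Two edges of the same length have no cluster in common.

Examine the finitely many lengths one after another, in a fixed order in which the level is non-decreasing. \emph{Keep} an edge if neither of its clusters belongs to an edge kept earlier. For each kept edge, unite its two clusters and give the union the value of the red one. Leave all other clusters unchanged. This defines $\Pi'$ and $Y'$. They are local, and the new clusters have bounded diameter. Let $\cP_j=\cP\vee\cD_j$, and put $\cP'=\cP_J$, where $J$ is at least as large as all the levels used.

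\smallskip
\noindent\emph{2. Number of mergers.} Fix $P\in\cH$. Let $\Delta^+$ be the number of edges with left end $0$, and $\Delta^-$ the number with right end $0$. Condition on $\Pi$, the labels, the colours and $Y_0$. Distinct $n$ with $\beta_n=1$ belong to distinct clusters, all different from $C(0)$. By (c), the events ``$(0,n)$ is an edge'' are therefore conditionally independent, with probabilities $\alpha_0\beta_nw_n(Y_0)$. Moreover, given $\Pi$, the labels and the colours, $Y_0$ has law $\nu_P$ when $\alpha_0=1$. Finally, $\alpha_0$ is independent of $(\beta_n)_{n>\ell}$. Hence
\begin{equation}\label{edge}
\P\big((0,n)\text{ is an edge}\big)=\lambda^2\int w_n\,d\nu_P,\qquad\E\Delta^+=\lambda,
\end{equation}
and
\[\E(\Delta^+)^2\le\lambda+\lambda\int\E\Big(\sum_n\beta_nw_n(y)\Big)^2d\nu_P(y).\]
We have $\E\beta_n\beta_{n'}=\lambda^2$ if $|n-n'|>\ell$, and $\E\beta_n\beta_{n'}\le\lambda$ always. By \eqref{w2} the integrand is at most $\lambda^2h(y)^2+\lambda h(y)$, and so $\E(\Delta^+)^2\le11\lambda$. In the same way $\E(\Delta^-)^2\le11\lambda$.

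Let $E^+$ be the event that $0$ is the left end of a kept edge, and $E^-$ the event that it is the right end of one. By stationarity they have the same probability $\pi$. Every edge shares its left end or its right end with a kept edge. Stationarity and the Cauchy--Schwarz inequality give
\[\lambda\le\E[\Delta^+1_{E^+}]+\E[\Delta^-1_{E^-}]\le2\sqrt{11\lambda\pi}.\]
Thus $\pi\ge\lambda/44=V(P)/88$. Since $V'(P)=V(P)-\pi$, this proves \eqref{contractP}.

\smallskip
\noindent\emph{3. The new triple is a model.} Let $\cF_j$ be generated by $\Pi$, the colours, all the variables $U_{t,n}$, and the sets $\cP_j(Y_t)$, $t\in\Z$. Given $\cF_j$, the old values $Y_C$ are independent, with laws $\nu_{\cP_j(Y_C)}$. Because of the order of examination, the kept edges of level at most $j$ are $\cF_j$-measurable.

If $C(t)$ is blue and belongs to a kept edge of level at most $j$, let $C_j(t)$ be its red partner. Otherwise let $C_j(t)=C(t)$. Then $C_j(t)$ is $\cF_j$-measurable, and
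\begin{equation}\label{leader}
\cP_{j+1}(Y'_t)=\cP_{j+1}(Y_{C_j(t)}),
\end{equation}
because the two values on an edge of level at least $j+1$ lie in the same element of $\cP_{j+1}$. So $\cP_j(Y'_t)$ is $\cF_j$-measurable and, given $\cF_j$, the set $\cP_{j+1}(Y'_t)$ is chosen inside $\cP_j(Y'_t)$ with probabilities proportional to $\nu$. By induction on $j$, the variables $Y'_t$ and $Y_t$ have the same conditional law given $\cF_0$. In particular $Y'_0$ has law $\nu$.

The partition $\Pi'$ and the new labels are $\cF_J$-measurable. Distinct new clusters take their values from distinct old clusters, selected in an $\cF_J$-measurable way. This proves (c).

\smallskip
\noindent\emph{4. Correlations.} Let $\phi,\psi\in\cT$ and $m\ge1$. On the event $\{m\in C(0)\}\in\cF_0$ we have $Y_0=Y_m$ and $Y'_0=Y'_m$. By Step 3, this event contributes equally to the two expectations in \eqref{cost}.

Let $\phi_j,\psi_j$ be the conditional expectations of $\phi,\psi$ given $\cP_j$, with respect to $\nu$. By \eqref{leader}, $\phi_j(Y'_0)$ and $\psi_j(Y'_m)$ are $(\cF_j)$-martingales. They converge to $\phi(Y'_0)$ and $\psi(Y'_m)$. Their increments from $j$ to $j+1$ are bounded by $\sigma_j$, and are independent given $\cF_j$ unless $C_j(0)=C_j(m)$. On $\{m\notin C(0)\}$, the product of their initial values is $\E[\phi(Y_0)\psi(Y_m)\mid\cF_0]$. By orthogonality of martingale increments, the left side of \eqref{cost} is therefore at most
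\begin{equation}\label{mart}
\sum_{j\ge0}\sigma_j^2\,\P\big(m\notin C(0),\ C_j(0)=C_j(m)\big).
\end{equation}
The event in \eqref{mart} requires an edge $(t,t+n)$ of level at most $j$ joining $C(0)$ and $C(m)$. Since $n>2K$, the red cluster lies to the left of the blue one. Hence $-K\le t\le0$ and $m\le t+n\le m+K$. For each $P\in\cH$ there are at most $(K+1)^2$ such pairs, and all have $n\ge m$. By \eqref{edge} and \eqref{w1}, each contributes at most
\[\sum_{j\ge j_n}\sigma_j^2\int w_n\,d\nu_P\le2\eta'\theta_n\le2\eta'\theta_m.\]
The choice of $\eta'$ gives \eqref{cost}.
\end{proof}

\begin{lem}\label{lemcode}
Let $(Y,\Pi,\cP)$ be a model, $W$ a local process with at most $q$ values, and $\eta>0$. For every sufficiently large $J$, the model $(Y,\Pi,\cP\vee\cD_J)$ has an $\eta$-extension $(Y',\Pi',\cP')$ such that $W_0$ is a function of $\cP'(Y'_0)$, and $\Pi'$ is obtained by cutting each cluster of $\Pi$ into at most $q$ pieces.
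\end{lem}
\begin{proof}
Since $\nu$ has no atom, each $Q\in\cP\vee\cD_J$ can be partitioned into Borel sets $Q_w$ with $\nu(Q_w)=\P(Y_0\in Q,\ W_0=w)$. These sets form $\cP'$. Cut each cluster according to the value of $W_t$. To a piece on which $Y_t\in Q$ and $W_t=w$, give a fresh value with law $\nu_{Q_w}$. The result is a model, $Y'_t$ and $Y_t$ lie in the same $Q$, and $\cP'(Y'_0)$ determines $W_0$.

The variable $Y'_0$ depends on a finite set of coordinates which can be chosen independently of $J$. So there is $\ell\geq1$, independent of $J$, such that for $m>\ell$ both expectations in \eqref{cost} equal $\int\phi\,d\nu\int\psi\,d\nu$. For $m\le\ell$ they differ by at most $2\sigma_J$, which is less than $\eta\theta_\ell\le\eta\theta_m$ when $J$ is large.
\end{proof}

\subsection{Construction of the system}
\begin{proof}[Proof of Theorem~\ref{thnec}]
\emph{1. A sequence of models.} Let $W^k$ be the local process for which $W^k_0$ lists the first $k$ binary digits of the $\xi_{t,i}$ with $|t|\le k$ and $i\le k$. Let $q_k$ be its number of values, and put $\delta_k=2^{-k}/q_k$.

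Start with independent variables $Y^0_t$ of law $\nu$, one-point clusters, $\cP^0=\cD_0$ and $J_0=0$. At stage $k\ge1$, first use Lemma~\ref{lemmerge} to get a $2^{-k}$-extension with $V(G^c)\le\delta_k$. Let $K_k$ bound the diameters of its clusters. Then apply Lemma~\ref{lemcode} with $W^k$ and $\eta=2^{-k}$, taking $J=J_k>J_{k-1}$ so large that
\begin{itemize}
\item $g(r)\ge K_k$ for all $r\le\sqrt N2^{-J_k}$;
\item some union $H_k$ of cubes of $\cD_{J_k}$ satisfies $\nu(H_k\triangle G^c)\le\delta_k$.
\end{itemize}
Call the resulting model $(Y^k,\Pi^k,\cP^k)$, and its clusters $C^k(t)$. Before cutting, the number per unit length of clusters with value in $H_k$ is at most $2\delta_k$. Cutting multiplies it by at most $q_k$, so
\begin{equation}\label{few}
\P\big(Y^k_0\in H_k,\ 0=\max C^k(0)\big)\le2^{1-k}.
\end{equation}

\smallskip
\noindent\emph{2. The limit.} For $l\ge k$, the points $Y^l_t$ and $Y^k_t$ lie in the same element of $\cP^k$, which refines $\cD_{J_k}$. So $Y^l_t$ converges almost surely to a variable $Z_t=Z_0\circ S^t$ of law $\nu$. All these variables have the same law. Approximating by bounded continuous functions in $L^1(\nu)$, we deduce that $\phi(Y^l_t)\to\phi(Z_t)$ in $L^1(\P)$ for every bounded Borel function $\phi$. It follows that $\cP^k(Z_t)=\cP^k(Y^k_t)$ almost surely and, adding the bounds \eqref{cost}, that
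\begin{equation}\label{decay}
\Big|\E[\phi(Z_0)\psi(Z_n)]-\int\phi\,d\nu\int\psi\,d\nu\Big|\le2\theta_n\qquad(n\ge1,\ \phi,\psi\in\cT).
\end{equation}
Each $W^k_0$ is almost surely a Borel function of $Z_0$. Hence there is a Borel map $\Psi:\R^N\to\Omega$ with $\Psi\circ Z_0=\mathrm{id}$ almost surely. Put $T=Z_0\circ S\circ\Psi$. Then $Z_0$ is an isomorphism from $(\Omega,S,\P)$ to $(\R^N,T,\nu)$, and $T^nZ_0=Z_n$. We take $\mu=\nu$ and $f=\mathrm{id}$.

\smallskip
\noindent\emph{3. The metric.} If $\omega(t)=t$, use the Euclidean metric. Then $\|\phi\|\le1$ implies $\phi/\sqrt N\in\cT$, and \eqref{decay} gives decay of correlations at rate $\theta$.

For a general modulus, define an ultrametric $d$ as follows. If $y\ne z$ lie in the same cube of $\cD_0$, put $d(y,z)=\sigma_j$, where $j$ is the largest integer with $D_j(y)=D_j(z)$. Otherwise put
\[d(y,z)=\omega^{-1}\big(1+\sup\{|v|:\ v\in D_0(y)\cup D_0(z)\}\big).\]
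This metric has the usual Borel sets, and $|y-z|\le2\sqrt N\,\omega(d(y,z))$, so $f$ is $\omega$-continuous. Functions with $\|\phi\|\le1$ for $d$ belong to $\cT$, and \eqref{decay} again gives the required decay.

\smallskip
\noindent\emph{4. Return times.} We have $Z_0\in H_k$ if and only if $Y^k_0\in H_k$. By \eqref{few},
\[\P\big(Z_0\notin G,\ 0=\max C^k(0)\big)\le3\cdot2^{-k}.\]
So almost surely on $\{Z_0\notin G\}$, for all large $k$, the cluster $C^k(0)$ contains some $n$ with $1\le n\le K_k$. After the mergers of stage $k+1$, the times $0$ and $n$ are still in one cluster and carry the same value. No later operation moves a value out of its cube of $\cD_{J_{k+1}}$. Therefore $|Z_n-Z_0|\le\sqrt N2^{-J_{k+1}}$, and
\[\tau^f_{r,0}(Z_0)\le K_k\le g(r)\qquad\text{for }\sqrt N2^{-J_{k+1}}<r\le\sqrt N2^{-J_k}.\]
These intervals cover all small $r$. Almost every point is non-periodic, so $\tau^f_{r,p}=\tau^f_{r,0}$ for small $r$. This proves the theorem when $\nu$ has no atom.

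\smallskip
\noindent\emph{5. Measures with atoms.} Let $\nu_c$ and $\nu_a$ be the continuous and atomic parts of $\nu$. Apply the above to the non-atomic measure
\[\tilde\nu=\nu_c\otimes\delta_0+\nu_a\otimes\mathrm{Leb}|_{[2,3]}\]
on $\R^{N+1}$, where $\delta_0$ is the Dirac mass at $0$. Let $f$ be the projection onto $\R^N$. It is $\omega$-continuous, $f_*\tilde\nu=\nu$, and its return times are at most those of the identity.

For $r\le1$ we have $\tilde\nu(B((y,0),r))=\nu_c(B(y,r))$. By \eqref{dens}, it follows that $(y,0)\notin G(\tilde\nu,\theta,\omega)$ for $\nu_c$-almost every $y\notin G(\nu,\theta,\omega)$. This gives the conclusion at almost every $x$ such that $f(x)$ is neither in $G$ nor an atom. If $f(x)$ is an atom, Poincar\'e recurrence gives $f(T^nx)=f(x)$ for infinitely many $n$, almost surely, and $\tau^f_{r,p}(x)$ is bounded as $r\to0$.
\end{proof}

\end{document}
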